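# Suppression of superfluidity of dipolar lattice bosons by random diagonal disorder at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional hard-core dipolar bosons indicate that superfluidity occupies a bounded region in the plane of interaction strength $V$ and disorder strength $\Delta$. They also find that the disorder needed to destroy it hardly depends on $V$. We prove asymptotic forms of both statements in the thermodynamic limit. For hopping $J$, the ground state superfluid stiffness and condensate density are at most of order $\exp[-c(\Delta/J)^{1/9}]$. The constants are absolute: the bound holds at every filling and for every interaction diagonal in the occupation numbers, whatever its strength or range. For the dipolar interaction at half filling we also obtain the bound $\exp[-c((V+\Delta)/J)^{1/12}]$, which covers every direction of the phase diagram. At strong disorder, the stiffness vanishes exactly above a temperature of order $J(J/\Delta)^{1/4}$, again for every interaction. Exact vanishing at zero temperature is not proved.

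## I. Introduction

Whether interacting bosons remain superfluid in a random potential has been studied since the 1980s [1,2]. Strong disorder is expected to produce an insulator, the Bose glass. For hard-core bosons in two dimensions, this expectation is supported by locator expansions [3] and by simulations with nearest-neighbor repulsion [4]. Recent numerical work has treated cavity-mediated and soft-core dipolar interactions [5,6].

Zhang, Safavi-Naini and Capogrosso-Sansone [7] computed the phase diagram of hard-core dipolar bosons at half filling by quantum Monte Carlo. They found that superfluidity ends at $\Delta/J\approx7$–$8$ for all $V/J<3.5$, and that it is absent for $V/J\gtrsim4.6$. At $V/J=2$ they also found that the critical temperature falls as disorder grows.

Much less has been proved. Ground state localization is known for one-dimensional hard-core bosons that map to free fermions [8,9], and for certain disordered rotator arrays [10]. The variational bounds of Leggett [11] and of Paramekanti, Trivedi and Randeria [12] allow general interactions. They compare the stiffness with a resistor network whose conductances are the bond kinetic energies. These are of second order in the hopping, so the method gives only a power law. The present model is difficult because no spectral gap is available and the interaction need not be small compared with the disorder. A small change of one site energy can therefore rearrange particles far away.

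In this paper we show that the superfluid response is smaller than every power of $J/\Delta$, uniformly in the interaction. At half filling it is also smaller than every power of $J/(V+\Delta)$. To our knowledge, no bound of either kind was known. Localization to all orders in the hopping was obtained for thermal transport in certain short-range models by De Roeck and Huveneers [13], using perturbative transformations. Our strong-disorder argument uses convexity instead, and needs no locality of the interaction.

Several ideas are borrowed. The link between insulating behavior and disconnectedness in configuration space is Kohn's [14], and our use of minimal flows resembles the decoding of topological codes [15]. Our counting lemma extends Ta-Shma's proof of the isolation lemma [16,17] using Minty's change of variables [18]; see Ref. [19] for related work on near-optimal solutions. We also use an estimate of Agmon type [20]. At large $V$ we use the coarse graining of Fisher, Fröhlich and Spencer [21] and the disorder flip of Ding and Zhuang [22].

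## II. System Hamiltonian

The bosons occupy the torus $\Lambda=(\mathbb Z/L\mathbb Z)^2$, $L\ge4$, with $n_i=a_i^\dagger a_i\in\{0,1\}$. The Hamiltonian is

$$
H=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+U(n)+\sum_i\varepsilon_i\left(n_i-\tfrac12\right). \tag{1}
$$

The $\varepsilon_i$ are independent and uniform on $[-\Delta,\Delta]$, and $J,\Delta>0$. The interaction $U$ is any real function on $\{0,1\}^\Lambda$ that does not depend on $\varepsilon$. The model of Ref. [7], with the dipolar tail summed over periodic images, has

$$
U=V\sum_{i<j}v_{i-j}\left(n_i-\tfrac12\right)\left(n_j-\tfrac12\right)-\mu\sum_i n_i,\qquad v_z=\sum_{w\in\mathbb Z^2}|z+Lw|_2^{-3}. \tag{2}
$$

Here $V\ge0$. The chemical potential is measured from the particle-hole symmetric point, so $\mu=0$ gives mean filling $1/2$.

We work either at a fixed particle number (canonical) or on the whole Hilbert space (grand canonical). Let $E=E(\varepsilon)$ be the lowest energy. By the Perron–Frobenius theorem, each particle number sector has a unique positive normalized ground state. We write $\psi$ for the one with energy $E$; ties between sectors have probability zero.

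Distances $|x|$ are in the maximum norm on the torus, and $B_x(R)=\{y:|y-x|\le R\}$. A *hop* moves one particle to an empty neighboring site. The symbols $\mathbb E$ and $\mathbb P$ refer to the disorder, together with any configurations sampled from $\psi^2$. The letters $c,C$ denote positive absolute constants that may change from line to line.

## III. Ground state phase diagram

Multiply the amplitude of each hop $n\to n'$ by $e^{i\varphi d(n,n')}$, where $d\in\{0,\pm1\}$ is its horizontal displacement. Let $E_\varphi$ be the resulting lowest energy in the sector of $\psi$. The superfluid stiffness and condensate density are

$$
\rho_s=L^{-2}\,\partial_\varphi^2E_\varphi\big|_{\varphi=0},\qquad n_0=L^{-4}\sum_{x,y}\langle a_x^\dagger a_y\rangle .
$$

This $\rho_s$ is the zero-temperature limit of the winding number formula [23] used in Ref. [7].

**Theorem 1.** *For every $L$ and $U$, in either ensemble,*

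$$
\mathbb E\rho_s\le CJ\exp\left[-c\min\{(\Delta/J)^{1/9},\,L^{1/2}\}\right],
$$

$$
\mathbb E\langle a_x^\dagger a_y\rangle\le C\exp\left[-c\min\{(\Delta/J)^{1/9},\,|x-y|^{1/2}\}\right].
$$

**Theorem 2.** *For the grand canonical dipolar model (2) at $\mu=0$, with $L\to\infty$ through even values,*

$$
\limsup_{L\to\infty}\ \mathbb E\left(\frac{\rho_s}{J}+n_0\right)\le C\exp\left[-c\left(\frac{V+\Delta}{J}\right)^{1/12}\right].
$$

Theorem 1 says that no diagonal interaction can screen strong disorder well enough to restore a superfluid response at any finite order in $J/\Delta$. Theorem 2 includes the regime of checkerboard grains, and so also bounds any superflow along their boundaries.

Both theorems follow from one criterion, which we prove first. We then verify it at strong disorder and at strong interaction.

### A. A criterion based on charge rearrangements

Orient each bond in a positive coordinate direction, and locate it at its starting site. A *flow* $\Phi$ is a real function on bonds, with net outflow $\nabla\cdot\Phi$ at the sites. Given a box $B\ne\Lambda$ and a function $q$ on sites, call $\Phi$ *admissible* if $\nabla\cdot\Phi=q$ on $B$. Let $\|q\|_B$ be the least number of bonds in the support of an admissible flow.

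Solving for the flow on a spanning forest gives the following fact.

**(F)** A bond set $F$ supports an admissible flow if and only if $q$ sums to zero on each connected component of $(\Lambda,F)$ contained in $B$. Isolated sites count as components.

The quantity $\|q\|_B$ obeys the triangle inequality and increases with $B$. The function $q$ is nonzero on at most $2\|q\|_B$ sites of $B$. For configurations $\eta$ and $n$, one hop changes $\|\eta-n\|_B$ by at most one.

**Lemma 1.** *Let $m\ge1$ be an integer and $L\ge20m$. Let $\mathcal R$ consist of one configuration or of the two checkerboards. Let $p_x$ be the $\psi^2$-probability that*

$$
\min_{\eta\in\mathcal R}\|\eta-n\|_{B_x(9m)}>m. \tag{3}
$$

*Then $\rho_s\le CJm^6L^{-2}\sum_xp_x$. Also, $\langle a_x^\dagger a_y\rangle\le2\sqrt{p_x}$ whenever $|x-y|>9m$.*

*Proof.* The correlation is a sum of terms $\psi(n)\psi(n')$, where $n'$ is obtained from $n$ by moving a particle from $y$ to $x$. In $B=B_x(9m)$ they differ only at $x$, so $\|n-n'\|_B>9m$ by (F). Thus they cannot both be within $m$ of the same $\eta$. Nor can they be within $m$ of different checkerboards, since these differ on more than $4m+1$ sites of $B$. One of $n,n'$ therefore satisfies (3), and Cauchy–Schwarz gives the correlation bound.

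For the stiffness, use the trial state $e^{i\varphi\theta(n)}\psi(n)$, with $\theta$ any real function. Expanding to second order in $\varphi$ and using $2\psi(n)\psi(n')\le\psi(n)^2+\psi(n')^2$ gives

$$
L^2\rho_s\le J\sum_n\psi(n)^2\sum_{\text{hops }n\to n'}\left[d(n,n')-\theta(n')+\theta(n)\right]^2. \tag{4}
$$

We construct a $\theta$ for which most brackets vanish.

*Canonical flows.* Number the bonds $j=1,2,\dots$ and give bond $j$ the cost $1+2^{-j}$. Distinct bond sets then have distinct costs, and the cheapest admissible support has $\|q\|_B$ bonds. It carries only one admissible flow, since otherwise an affine combination would have smaller support. Call this flow $\Phi[q,B]$. Applying (F) after deleting one of its bonds shows that $|\Phi_e|\le\sum_{i\in B}|q_i|$.

These flows have an exchange property. Take any bond set containing the supports of $\Phi[q,B]$ and $\Phi[q',B']$. Let $\Gamma$ be one of its components, with all sites in $B\cap B'$, and suppose $q=q'$ on those sites. Then the two flows agree on $\Gamma$. Indeed, exchanging them on $\Gamma$ keeps both admissible. By minimality their costs on $\Gamma$ are equal, and uniqueness applies.

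*The trial phase.* Let $B_e$ be the box of radius $4m$ around bond $e$. At most one $\eta\in\mathcal R$ has $\|\eta-n\|_{B_e}\le m+1$. Put $\theta_e(n)=\Phi[\eta-n,B_e]_e$ if there is one, and $\theta_e(n)=0$ otherwise. Let $\theta$ be the sum of $\theta_e$ over horizontal bonds.

Consider a hop $n\to n'$ across a bond $b$ located at $x$. It can affect $\theta_e$ only if $e$ is within distance $4m+1$ of $x$; call such bonds *near*. Since $|\theta_e|\le2m+2$, the bracket in (4) is always at most $Cm^3$ in absolute value.

Suppose now that $\|\eta-n\|_B\le m$ for some $\eta\in\mathcal R$, where $B=B_x(9m)$. Put $\Phi=\Phi[\eta-n,B]$ and $\Phi'=\Phi[\eta-n',B]$. For near $e$, any connected set of at most $2m+2$ bonds containing $e$ lies in $B_e\subset B$. The exchange property therefore gives $\theta_e(n)=\Phi_e$ and $\theta_e(n')=\Phi'_e$.

The supports of $\Phi$ and $\Phi'$, together with $b$, also contain at most $2m+2$ bonds. Let $\Gamma$ be the component containing $b$. All its bonds are near, and the exchange property gives $\Phi=\Phi'$ on the other near bonds. On $\Gamma$, the difference $\Phi'-\Phi$ is the unit flow of the hop plus a divergence-free flow. The latter has zero total horizontal component, because $B$ does not wrap around the torus. Hence $\theta(n')-\theta(n)=d(n,n')$.

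Only configurations satisfying (3) contribute to the terms of (4) at $x$, which proves the lemma. ∎

### B. Low-energy density profiles

Fix a box $B$ with $M$ sites, and condition on the disorder outside it. Let $Y_\delta(\varepsilon)\subset[0,1]^B$ be the set of profiles $(\langle n_i\rangle)_{i\in B}$ of all density matrices with energy at most $E+\delta$. This set is convex. The next lemma is the only use of the disorder in Theorem 1.

**Lemma 2.** *(a) For each integer $r\ge1$,*

$$
\mathbb E\,\big|Y_\delta\cap r^{-1}\mathbb Z^B\big|\le(1+r^2\delta/\Delta)^M .
$$

*(b) The probability that two profiles in $Y_\delta$ differ by at least $\gamma$ at some site is at most $4M\delta/(\gamma^2\Delta)$.*

*Proof.* For $y\in Y_\delta(\varepsilon)$, the variational principle gives

$$
E(\varepsilon')\le E(\varepsilon)+\delta+(\varepsilon'-\varepsilon)\cdot\left(y-\tfrac12\right). \tag{5}
$$

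If also $y'\in Y_\delta(\varepsilon')$, adding the two such inequalities yields

$$
(\varepsilon-\varepsilon')\cdot(y-y')\le2\delta. \tag{6}
$$

(a) For each grid point $y\in[0,1]^B$, let $S_y=\{\varepsilon\in[-\Delta,\Delta]^B:y\in Y_\delta(\varepsilon)\}$. Take $\lambda>2r^2\delta$. The translates $S_y-\lambda y$ are disjoint: by (6), a common point would give $\lambda|y-y'|_2^2\le2\delta$, which forces $y=y'$. All the translates lie in a cube of side $2\Delta+\lambda$. Sum their volumes, divide by $(2\Delta)^M$, and let $\lambda\downarrow2r^2\delta$.

(b) Vary $\varepsilon_i$ alone and set $t=4\delta/\gamma$. The function $E$ is concave with slope in $[-1/2,1/2]$. Hence $2E(\varepsilon_i)-E(\varepsilon_i+t)-E(\varepsilon_i-t)$ is nonnegative, and its integral over the real line is at most $t^2$. If two profiles differ by $\gamma$ at $i$, then (5) makes this quantity at least $t\gamma-2\delta=2\delta$. That event has probability at most $t^2/(4\delta\Delta)$. Now sum over $i$. ∎

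### C. Strong disorder

We show that two independent snapshots of the ground state differ locally only by a short rearrangement.

**Lemma 3.** *Let $B\ne\Lambda$ be a box with $M$ sites, and let $r\ge1$ be an integer with $\Delta\ge32M^2rJ$. Sample $n$ and $\eta$ independently from $\psi^2$, with the same disorder. Then*

$$
\mathbb P\left(\|\eta-n\|_B>3r^2\right)\le12\cdot2^{-r}.
$$

*Proof.* For a pattern $\sigma\in\{0,1\}^B$, let $P_\sigma$ project onto $n|_B=\sigma$, and put $\phi(\sigma)=\|P_\sigma\psi\|$. Let $A(\sigma,\sigma')$ count the bonds across which a hop can turn $\sigma$ into $\sigma'\neq\sigma$, including hops into or out of $B$. The matrix $A$ is symmetric with row sums at most $4M$, so $\|A\|\le4M$. It defines a graph on patterns.

For a set $X$ of patterns, write $P_X=\sum_{\sigma\in X}P_\sigma$, and let $\|\phi\|_X$ be the $\ell^2$ norm of $\phi$ on $X$. Since $(H-E)\psi=0$,

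$$
\langle P_X\psi,(H-E)P_X\psi\rangle=-\langle P_X\psi,HP_{X^c}\psi\rangle\le J\sum_{\sigma\in X,\ \sigma'\notin X}A(\sigma,\sigma')\phi(\sigma)\phi(\sigma'). \tag{7}
$$

The interaction has dropped out of this bound.

*Step 1: peaks span few dimensions.* Call $\sigma$ a *peak* if $\phi(\sigma)>0$ and $(A\phi)(\sigma)\le16M\phi(\sigma)$. A maximizer of $\phi$ is a peak. By (7), every peak belongs to $Y_{16MJ}$.

Suppose there are $r+1$ affinely independent peaks. Averaging $r$ of them, with repetition, gives $\binom{2r}{r}$ distinct points of $Y_{16MJ}\cap r^{-1}\mathbb Z^B$. By Lemma 2(a), this has probability at most

$$
e^{16M^2r^2J/\Delta}\binom{2r}{r}^{-1}\le e^{r/2}\binom{2r}{r}^{-1}\le2\cdot2^{-r}.
$$

Exclude this event. The peaks then span an affine space of dimension at most $r-1$. There are at most $2^{r-1}$ of them, since a point of that space is determined by at most $r-1$ suitably chosen coordinates.

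*Step 2: decay away from the peaks.* Off the peaks, $\phi\le A\phi/(16M)$. If $X$ contains no peak and $X^+$ is its set of neighbors, it follows that

$$
\|\phi\|_X\le\tfrac14\|\phi\|_{X^+}. \tag{8}
$$

Let $g(\sigma)$ be the graph distance to the nearest peak. Iterating (8) gives $\|\phi\|_{\{g\ge k\}}\le4^{-k}$.

*Step 3: states of very low energy.* Link two peaks if their graph distance is at most $2r+1$. For each connected cluster of peaks, define its *basin* $X$ as the set of patterns within distance $r$ of it. Different basins are disjoint and nonadjacent. An edge leaving a basin goes from $g=r$ to $g=r+1$.

Call a basin *heavy* if $\|\phi\|_X\ge2^{-r}$. By (7), the normalized state $P_X\psi$ of a heavy basin has energy above $E$ at most

$$
\frac{4MJ\cdot4^{-r}\cdot4^{-r-1}}{4^{-r}}=MJ4^{-r}. \tag{9}
$$

This state is concentrated on its peaks. To see this, put $w_k=\|\phi\|_{X\cap\{g\ge k\}}$. Equation (8) gives $w_{k+1}\le(w_k+4^{-r-1})/4$. Thus, for $1\le k\le r$,

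$$
w_k\le4^{-k}w_0+\tfrac1{12}4^{-r}\le\tfrac7{12}2^{-k}w_0 .
$$

The mean of $g$ in this state is therefore $\sum_{k=1}^r w_k^2/w_0^2\le1/4$.

*Step 4: heavy basins carry the same charges.* Among the differences of linked peaks, choose a basis for their span. It has at most $r-1$ elements, each the divergence on $B$ of a flow on at most $2r+1$ bonds. Let $F$ be the union of these bonds, so that $|F|\le2r^2-r-1$.

Let $\Gamma\subset B$ be a component of $(\Lambda,F)$. It has at most $2r^2$ sites. By (F), the integer charge $\sum_{i\in\Gamma}\sigma_i$ is the same for all peaks in one cluster. A hop changes this charge by at most one. Its mean in the state of a heavy basin is thus within $1/4$ of that integer.

Suppose two heavy basins have different integers on some $\Gamma$. Their mean charges differ by at least $1/2$, so their densities differ by at least $1/(4r^2)$ at some site. By (9) and Lemma 2(b), this has probability at most

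$$
64r^4M^2J4^{-r}/\Delta\le2r^34^{-r}\le8\cdot2^{-r}.
$$

Exclude this event too. By (F), any two peaks in heavy basins now differ by the divergence of a flow on $F$. Any two patterns in heavy basins then satisfy $\|\sigma-\sigma'\|_B\le|F|+2r\le3r^2$.

The patterns outside the heavy basins have total probability at most $2^{r-1}4^{-r}+16^{-r-1}\le2^{-r}$. Counting this once for each sample, and adding the two excluded events, proves the lemma. ∎

*Proof of Theorem 1.* Apply Lemma 1 with $m=3r^2$ and $\mathcal R=\{\eta\}$, and average over $\eta$ drawn from $\psi^2$. Here $M\le Cr^4$, so Lemma 3 applies when $\Delta\ge Cr^9J$. We obtain

$$
\mathbb E\rho_s\le CJr^{12}2^{-r}\quad(L\ge60r^2),\qquad \mathbb E\langle a_x^\dagger a_y\rangle\le C2^{-r/2}\quad(|x-y|\ge30r^2).
$$

Choose the largest allowed $r$ in each case. If none is allowed, use $\langle a_x^\dagger a_y\rangle\le1$, or the bound $\rho_s\le J$ given by (4) with $\theta=0$. ∎

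### D. Strong dipolar interaction

We now work in the setting of Theorem 2. Define $s_i=(-1)^{i_1+i_2}(2n_i-1)$, so that the checkerboards $\eta^\pm$ are $s\equiv\pm1$. Up to a constant, $U=VQ(s)$, where

$$
Q(s)=\sum_{i\ne j}K_{i-j}\mathbf 1[s_i\ne s_j],\qquad K_z=-\tfrac14(-1)^{z_1+z_2}v_z,\qquad |K_z|\le C|z|^{-3}.
$$

Call a bond $ij$ a *defect* if $s_i\ne s_j$.

**Lemma 4.** *$Q(s)$ is at least $c$ times the number of defects.*

*Proof.* Write $\mathbf 1[s_i\ne s_j]=(s_i-s_j)^2/4$. By Fourier transformation, it suffices to bound $\sum_zK_z(1-\cos k\cdot z)$ below by $c(2-\cos k_1-\cos k_2)$. Representing $|z|_2^{-3}$ as a mixture of Gaussians gives

$$
\sum_zK_z(1-\cos k\cdot z)=\frac1{2\sqrt\pi}\int_0^\infty\sqrt t\,\left[\vartheta_t(k_1)\vartheta_t(k_2)-\vartheta_t(0)^2\right]dt .
$$

Here, with $\zeta=e^{-t}$, Jacobi's triple product reads

$$
\vartheta_t(k)=\sum_{p\in\mathbb Z}(-1)^p\zeta^{p^2}e^{ikp}=\prod_{p\ge1}(1-\zeta^{2p})(1-2\zeta^{2p-1}\cos k+\zeta^{4p-2}).
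$$

Every factor is positive and smallest at $k=0$. The factor $p=1$ gives $\vartheta_t(k)\ge\vartheta_t(0)[1+2\zeta(1-\cos k)]$. Inserting this in the integral proves the claim. ∎

For $D\subset\Lambda$, let $\partial D$ be the set of bonds leaving $D$, and let $\varepsilon^D$ be the disorder with its signs reversed on $D$. The next estimate adapts Refs. [21,22].

**Lemma 5.** *For integers $r\ge1$ and $L\ge2^{r+2}$,*

$$
\mathbb E\max_D\left[E(\varepsilon)-E(\varepsilon^D)-Cr^2\Delta|\partial D|\right]\le C\Delta2^{-r}L^2 .
$$

*Proof.* Cut both axes into intervals of length between $2^{r-1}$ and $2^r$, and halve these repeatedly, as evenly as possible. This gives nested partitions into *$k$-blocks*, $0\le k\le r$, with sides between $2^{k-1}$ and $2^k$. Let $D_k$ be the union of the $k$-blocks that are at least half in $D$. Thus $D_0=D$.

For $k<r$, mark each $k$-block in $D_k\triangle D_{k+1}$. Also mark each adjacent pair of $k$-blocks of which exactly one is in $D_k$. Let $u_k$ be the number of marks, out of at most $3L^2$ possible ones.

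Each mark gives a rectangle with sides of order $2^k$: the parent block, or the union of the pair. Both $D$ and its complement fill at least a fixed fraction of it. By the isoperimetric inequality, it contains at least $c2^k$ bonds of $\partial D$. These rectangles have bounded overlap, so $2^ku_k\le C|\partial D|$.

The marks determine $(D_k,D_{k+1})$ up to taking complements. Since $E(-\varepsilon)=E(\varepsilon)$, they determine the increment $I_k=E(\varepsilon^{D_{k+1}})-E(\varepsilon^{D_k})$. Condition on the disorder outside $D_k\triangle D_{k+1}$. Then $I_k$ has mean zero by symmetry. It depends on at most $4^ku_k$ remaining variables, each of which can change it by at most $2\Delta$.

We use the bounded differences inequality [24]: a centered function $I$ of independent variables, with oscillation at most $b_i$ in variable $i$, satisfies $\mathbb Ee^{\lambda I}\le\exp(\lambda^2\sum_i b_i^2/8)$. It gives $\mathbb E\exp[I_k/(2^k\Delta)]\le e^{u_k/2}$. Summing over sets of marks and applying Jensen's inequality,

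$$
\mathbb E\max_D\left[\frac{I_k}{2^k\Delta}-3ru_k\right]\le\ln(1+e^{-2r})^{3L^2}\le3L^2e^{-2r}.
$$

Multiply by $2^k\Delta$ and sum over $k<r$. This gives the required bound for $E(\varepsilon^{D_r})-E(\varepsilon^D)$.

Finally, there are at most $\exp(C4^{-r}L^2)$ choices of $D_r$. The same inequality with $\lambda=2^{-r}/\Delta$ gives $\mathbb E\max_D[E(\varepsilon)-E(\varepsilon^{D_r})]\le C\Delta2^{-r}L^2$. ∎

**Lemma 6.** *There is an absolute constant $C_1$ with the following property. If $r\ge1$ is an integer and $V\ge C_1(r^{12}J+r^2\Delta)$, then for all large even $L$,*

$$
L^{-2}\sum_x\mathbb P\left(\min_\pm\|\eta^\pm-n\|_{B_x(9r)}>r\right)\le Cr^62^{-r}.
$$

*Proof.* We remove the extended defects from the ground state while keeping its small quantum fluctuations.

Set $\ell=C_0r^2$ and $R=9r\ell$, where $C_0\ge40$ is an integer fixed below. Define

$$
h_x(n)=\min_\pm\|\eta^\pm-n\|_{B_x(R)},\qquad \bar p_t=L^{-2}\sum_x\mathbb P(h_x>t).
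$$

Since $R\ge9r$, it suffices to bound $\bar p_r$.

*Step 1: extended defects.* Link defects that are within distance $\ell$, and form clusters. If $h_x\le r$, the box $B_x(R)$ contains at most $8r$ defects. A cluster with a bond at $x$ then has at most $8r$ bonds and lies in that box. Otherwise its first $8r+1$ bonds, explored through the links, would all fit inside the box.

Fix an integer $1\le t\le r$, and call $B_x(R)$ *bad* if $h_x>t$. Let $\Omega(n)$ be the union of the clusters with a bond located in a bad box. Every bad box contains a defect, so

$$
\mathbb E|\Omega|\ge L^2\bar p_t/(2R+1)^2. \tag{10}
$$

Every cluster outside $\Omega$ has at most $8r$ bonds, so its dual bonds form small closed contours. Flip the interior of each such contour. This gives a factorization $s=\chi\xi$, where the defects of $\chi$ are exactly $\Omega$. The set $\Xi=\{i:\xi_i=-1\}$ lies in those interiors.

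Interiors belonging to different clusters are at least $\ell/2$ apart, and at least $\ell/2$ from $\Omega$. One cluster contributes at most $8r$ sites of $\Xi$ to any row or column.

*Step 2: the interaction energy gained.* The spins $s_i,s_j$ differ when exactly one of $\chi,\xi$ differs between $i$ and $j$. Hence

$$
Q(s)-Q(\xi)\ge Q(\chi)-4\sum_z|K_z|\,\#\{i\in\Xi:\chi_i\ne\chi_{i+z}\}.
$$

For a counted site $i$, the path to $i+z$ that goes first horizontally and then vertically contains a bond of $\Omega$. This requires $|z|\ge\ell/2$. Given $z$ and that bond, $i$ lies on a fixed straight segment of at most $|z|$ sites. The count is therefore at most $Cr|z||\Omega|/\ell$.

Use this estimate for $|z|\le2^r$, and bound the count by $L^2$ otherwise. The subtracted term is then at most $Cr^2|\Omega|/\ell+C2^{-r}L^2$. By Lemma 4, we can fix $C_0$ so that

$$
Q(s)-Q(\xi)\ge c|\Omega|-C2^{-r}L^2. \tag{11}
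$$

*Step 3: the cost of measuring $\Omega$.* Consider a hop across $b$, and suppose that $h_x\le t-1$ for every $x$ within distance $3R$ of $b$. The bad boxes are then the same before and after the hop, and they are more than $2R$ from $b$.

In either configuration, Step 1 shows that a cluster coming within $\ell+2$ of $b$ stays within $2R$ of $b$. It is therefore not part of $\Omega$. All other clusters are unchanged, so the hop does not change $\Omega$.

Let $P_\omega$ project onto $\Omega=\omega$. By the equality in (7), only hops that change $\Omega$ contribute to the following sum. Using $2\psi(n)\psi(n')\le\psi(n)^2+\psi(n')^2$ again, we get

$$
\mathbb E\sum_\omega\langle P_\omega\psi,(H-E)P_\omega\psi\rangle\le CJR^2L^2\bar p_{t-1}. \tag{12}
$$

*Step 4: comparison of energies.* For each possible outcome $\omega$, choose $D$ with $\partial D=\omega$. Let $\psi_\omega$ be the normalized state $P_\omega\psi$. Apply the particle-hole transformation $\prod_{i\in D}(a_i+a_i^\dagger)$ to it, and use the result as a trial state for the disorder $\varepsilon^D$.

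The disorder energy is unchanged. The hopping changes only on $\omega$, by at most $2J$ per bond. The spins $s$ become $\pm\xi$. Thus (11) gives

$$
E(\varepsilon^D)\le\langle\psi_\omega,H\psi_\omega\rangle-(cV-2J)|\omega|+CV2^{-r}L^2 .
$$

Average over the outcome and the disorder, and use (12) and Lemma 5:

$$
(cV-2J-Cr^2\Delta)\,\mathbb E|\Omega|\le CL^2\left[JR^2\bar p_{t-1}+(V+\Delta)2^{-r}\right].
$$

Now insert (10) and recall that $R=9C_0r^3$. For $C_1$ large enough,

$$
\bar p_t\le\tfrac12\bar p_{t-1}+Cr^62^{-r}.
$$

Iterating from $\bar p_0\le1$ to $t=r$ proves the lemma. ∎

*Proof of Theorem 2.* Let $r$ be the largest integer with $V+\Delta\ge(2C_1+1)r^{12}J$. If $r=0$, the claim is trivial. If $r\ge1$ and $\Delta\ge r^{10}J$, it follows from Theorem 1. In the remaining case Lemma 6 applies. Lemma 1 with $m=r$ and $\mathcal R=\{\eta^+,\eta^-\}$ then gives

$$
\limsup_{L\to\infty}\mathbb E\rho_s\le CJr^{12}2^{-r},\qquad \limsup_{L\to\infty}\mathbb En_0\le Cr^32^{-r/2}. \qquad ∎
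$$

## IV. Finite temperature results

At temperature $T=1/\beta$ the stiffness is $\rho_s=\langle W^2\rangle/\beta$, where $W$ is the horizontal winding number of the world lines [23]. Here we obtain exact vanishing.

**Theorem 3.** *Let $\nu=\lceil4\beta J\rceil$. There is an absolute constant $C_2$ such that, if $\Delta\ge C_2\nu^4J$, then for every $U$ and in either ensemble,*

$$
\mathbb E\langle a_x^\dagger a_y\rangle\le\nu\,e^{-\lfloor|x-y|/(2\nu)\rfloor},\qquad \lim_{L\to\infty}\mathbb E\rho_s=0 .
$$

In particular, for $\Delta\ge CJ$, any Kosterlitz–Thouless temperature satisfies

$$
T_c\le CJ(J/\Delta)^{1/4},
$$

uniformly in $V$ and in the filling.

We use the world-line expansion, as Ref. [25] did for a staggered potential. For $O=1$ or $O=a_x^\dagger a_y$, it expresses $\mathrm{Tr}(Oe^{-\beta H})$ as an integral over histories with nonnegative weights. Put $Z=\mathrm{Tr}\,e^{-\beta H}$, and divide $[0,\beta]$ into $\nu$ slabs of length $\tau\le1/(4J)$.

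**Lemma 7.** *Fix a slab and a set $S$ of $k$ pairwise nonadjacent sites. Let $Zw$ be the weight of the histories in which every site of $S$ takes part in a hop during that slab. Then $\mathbb Ew\le(41\sqrt{J/\Delta})^k$.*

*Proof.* Drop the constant $-\frac12\sum_i\varepsilon_i$ from $H$, and condition on the disorder outside $S$. Write $H=H_S-J\sum_{i\in S}\mathcal K_i$, where $\mathcal K_i$ collects the hops at $i$. It has norm at most four and flips $n_i$, but no other occupation in $S$. The operator $H_S$ conserves the pattern $\sigma\in\{0,1\}^S$. Define

$$
\mathrm{Tr}(P_\sigma e^{-\beta H_S})=e^{-\beta[u(\sigma)+\varepsilon\cdot\sigma]},\qquad f(\varepsilon)=\min_\sigma[u(\sigma)+\varepsilon\cdot\sigma],
$$

with $u=+\infty$ on patterns that the ensemble excludes. The function $u$ does not depend on $\varepsilon|_S$. Positivity of the weights gives $Z\ge e^{-\beta f}$. Let $\bar u$ be the convex envelope of $u$, and set

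$$
G(\varepsilon,y)=\bar u(y)+\varepsilon\cdot y-f(\varepsilon)\ge0 .
$$

Expand the factor $e^{-\tau H}$ for the slab in a Dyson series in the $\mathcal K_i$. Consider a term with $p$ flips, pattern history $\sigma_t$, and time average $y$. By Hölder's inequality for traces and then convexity, its contribution to $w$ is at most

$$
(4J)^p\exp\left(-\int_0^\tau[u(\sigma_t)+\varepsilon\cdot\sigma_t-f]\,dt\right)\le(4J)^pe^{-\tau G(\varepsilon,y)} .
$$

If site $i$ has $j\ge1$ uniformly distributed flip times, then $y_i$ has a beta distribution with density at most $j$. Summing over its initial occupation and over $j$ gives a density at most $2\sum_{j\ge1}j(4J\tau)^j/j!\le8eJ\tau$. Therefore

$$
w\le(8eJ\tau)^k\int_{[0,1]^S}e^{-\tau G(\varepsilon,y)}\,dy. \tag{13}
$$

To average this, substitute $z=\varepsilon-\Delta y$, which ranges over a cube of side $3\Delta$. Two pairs with the same $z$ satisfy

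$$
G(\varepsilon,y)+G(\varepsilon',y')=G(\varepsilon,y')+G(\varepsilon',y)+\Delta|y-y'|_2^2\ge\Delta|y-y'|_2^2 .
$$

Choose $y'$ to minimize $G$ at fixed $z$. Then $G(\varepsilon,y)\ge\Delta|y-y'|_2^2/2$. The mean of the integral in (13) is thus at most $(3/2)^k[2\pi/(\tau\Delta)]^{k/2}$. Using $\tau\le1/(4J)$ finishes the proof. ∎

*Proof of Theorem 3.* Put $k=\lfloor|x-y|/(2\nu)\rfloor$; the case $k=0$ is trivial. By charge conservation, the bonds carrying hops connect $x$ to $y$ in every history for $a_x^\dagger a_y$. Take a shortest path from $x$ to $y$ through sites that take part in hops. Its sites numbered $0,2,\dots,2\nu k-2$ are pairwise nonadjacent, and some $k$ of them take part in hops during the same slab.

Starting from $x$, the successive displacements between these $k$ sites have total $\ell^1$ length at most $2\nu k$. The number of such sets is at most

$$
e^{2k}\Big(\sum_{z\in\mathbb Z^2}e^{-|z|_1/\nu}\Big)^k\le(9e^2\nu^2)^k .
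$$

Sum Lemma 7 over these sets and over the slabs. For $C_2$ large enough, the sum is at most $\nu e^{-k}$.

A closed history with $W\ne0$ connects two sites at distance $\lfloor L/2\rfloor$. The same argument, summed over the starting site, bounds its disorder-averaged probability by $L^2\nu e^{-\lfloor L/(4\nu)\rfloor}$.

Finally, $|W|$ is at most the number $\mathcal N$ of hops, and $\langle2^{\mathcal N}\rangle=Z(2J)/Z(J)\le e^{2\beta JL^2}$. Hence $\langle W^4\rangle\le C(1+\beta JL^2)^4$. Cauchy–Schwarz now gives $\mathbb E\langle W^2\rangle\to0$. ∎

## V. Conclusion

We have proved that strong diagonal disorder suppresses the ground state superfluid response of hard-core bosons beyond all orders in the hopping, with constants independent of the interaction and the filling. For dipolar bosons at half filling, the same is true in every direction of the $(V/J,\Delta/J)$ plane. We have also bounded the critical temperature by a quantity that tends to zero with increasing disorder, uniformly in the interaction. These results carry the trends found numerically in Ref. [7] to infinite volume and to interactions of any strength.

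The bounds are asymptotic. Their constants are far too large to locate the transitions near $\Delta/J\approx7$–$8$ and $V/J\approx4.6$, and we do not claim that the exponents are optimal. We have not addressed the compressibility or the enhancement of superfluidity by moderate disorder. Our bounds also leave open whether the ground state stiffness is exactly zero above a disorder threshold independent of $V$.
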